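\documentclass[conference,compsoc,10pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tk}{\mathbb{T}_k}
\newcommand{\arrk}{\rightarrow_{k}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\GHW}{\mathsf{GHW}}
\newcommand{\emp}{\varnothing}

\begin{document}

\title{Finite Representations of the Pebbling Comonad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky, Dawar and Wang showed that Duplicator wins the existential $k$-pebble game from $A$ to $B$ exactly when an infinite structure $\Tk A$ maps homomorphically to $B$. They proved that for $k=2$ this structure cannot always be replaced by a finite one, and conjectured the same for larger $k$. We prove the conjecture, and then determine, for every $k$ and every finite $A$, whether a finite replacement exists and what it is.
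\begin{itemize}
\item If $A$ has $n\geq k$ elements and a finite replacement exists, there is one with at most $k(n-k+1)$ elements. This bound is attained for all $n\geq k\geq 2$.
\item Existence can be decided, and the smallest replacement computed, in time $\|A\|^{O(k)}$. The exponent is unconditionally optimal up to a constant factor, and the problem is EXPTIME-complete when $k$ is part of the input.
\item Either $n$ rounds decide the game from $A$ against every target, or no fixed number of rounds does.
\item For every $k$, it is decidable whether a conjunctive query has an overapproximation of generalized hypertreewidth $k$. Barcel\'o, Romero and Zeume had left this open for all $k>1$.
\end{itemize}
\end{abstract}

\section{Introduction}

The existential $k$-pebble game \cite{KV} is the standard tractable relaxation of the homomorphism problem. Spoiler moves $k$ pebbles around a structure $A$, and Duplicator must answer in $B$ so that the pebbles always describe a partial homomorphism. We write $A\arrk B$ if she can do so forever. The game detects exactly the obstructions of small treewidth.

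\begin{proposition}[\cite{KV,DKV}]
\label{twprop}
For finite structures $A$ and $B$, the following are equivalent:
\begin{itemize}
\item $A\arrk B$.
\item Every finite $F$ with $\tw(F)<k$ and $F\to A$ satisfies $F\to B$.
\end{itemize}
\end{proposition}

Abramsky, Dawar and Wang \cite{ADW} constructed a comonad $\Tk$ for which $A\arrk B$ is equivalent to $\Tk A\to B$. The price is that $\Tk A$ is infinite. Call a finite structure $Q$ a \emph{$k$-representation} of $A$ if, for all finite $B$,
\[ Q\to B \iff A\arrk B , \]
and call $A$ \emph{$k$-representable} if it has one. The no-go theorem of \cite{ADW} says that the directed triangle is not $2$-representable. That paper notes an extension to larger $k$ using a $k$-ary relation, and conjectures the result for all $k$, uniformly in the signature.

The finer question of \emph{which} structures are representable has a counterpart in database theory. Barcel\'o, Romero and Zeume \cite{BRZ} study it for generalized hypertreewidth, where representations are called \emph{overapproximations}. They show that these need not exist. For width $1$ they decide existence in 2EXPTIME, in EXPTIME for fixed arity, and in polynomial time for Boolean queries over binary signatures. The last result is our case $k=2$ for such signatures. They leave decidability open for all larger widths, and we know of no earlier decision procedure or computable size bound for three or more pebbles.

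Our main result settles the question for every number of pebbles and every signature.

\begin{theorem}
\label{mainthm}
Let $k\geq 2$, and let $A$ have $n\geq k$ elements.
\begin{enumerate}
\item If $A$ is $k$-representable, its smallest $k$-representation has at most $k(n-k+1)$ elements. For all such $n$ and $k$, equality holds for some $A$.
\item In time $\|A\|^{O(k)}$ one can decide whether $A$ is $k$-representable, and if so compute its smallest $k$-representation.
\item The decision problem requires time $\|A\|^{\Omega(k)}$, and is EXPTIME-complete if $k$ is part of the input.
\end{enumerate}
\end{theorem}

In Section~\ref{repsec} we relate representations to cores of small treewidth, and prove the conjecture of \cite{ADW}. Sections~\ref{autsec} and~\ref{branchsec} study the game played from such a core to itself, and show that many winning positions come from automorphisms. In Section~\ref{sizesec} we deduce that a homomorphism from the core to $A$ can identify elements only across a single bag of a tree decomposition, which gives the size bound. Section~\ref{algsec} contains the algorithm and the lower bound. Section~\ref{ghwsec} answers the decidability question of \cite{BRZ}, and Section~\ref{concsec} concludes.

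\subsection*{Notation and Background}

Signatures are finite and relational. Structures other than $\Tk A$ are finite, and $\|A\|$ is the length of an encoding of $A$. A \emph{substructure} may omit tuples as well as elements. The \emph{image} $h(Q)$ of a homomorphism consists of the images of the elements and tuples of $Q$. A structure is a \emph{core} if all its endomorphisms are automorphisms. Every $Q$ retracts onto a core, written $\core(Q)$, which up to isomorphism is the unique smallest structure homomorphically equivalent to $Q$.

Graph-theoretic terms refer to the Gaifman graph, and $Q-X$ is this graph with the vertices of $X$ deleted. We write $N(C)$ for the set of neighbours of $C$ outside $C$, and $N[C]=C\cup N(C)$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

The set $W(A,B)$ of \emph{winning positions} is the largest family of partial homomorphisms with domains of size at most $k$ which is closed under restriction, and in which any member with domain of size less than $k$ extends to any further element of $A$. It is non-empty iff $A\arrk B$, and it is computable in time $(\|A\|+\|B\|)^{O(k)}$ \cite{KV,DKV}. We use two standard facts.
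\begin{itemize}
\item Composing a winning position with a homomorphism on either side gives a winning position, on any set of at most $k$ elements where the composite is defined.
\item If $X$ is contained in a bag of a tree decomposition of $Q$ of width less than $k$, then any $p\in W(Q,B)$ with domain $X$ extends to a homomorphism $Q\to B$. One plays outwards from that bag.
\end{itemize}

\section{Finite representations}
\label{repsec}

The definition of a representation mentions only finite targets, so it takes an argument to see that it constrains treewidth. We adapt the construction of restricted dualities by Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO1,NO2}.

\begin{proposition}
\label{repprop}
$Q$ is a $k$-representation of $A$ if and only if $\tw(\core(Q))<k$ and $Q\to A\arrk Q$.
\end{proposition}
\begin{proof}
Sufficiency follows from Proposition~\ref{twprop}. For necessity, the targets $B=A$ and $B=Q$ give $Q\to A\arrk Q$. Enumerate the structures of treewidth less than $k$ which map to $A$, and let $U_i$ be the disjoint union of the first $i$ of them. Each $U_i$ maps to $Q$. It suffices to show that $Q\to U_i$ for some $i$, since then $\core(Q)$ is a retract of $U_i$. Suppose not, and let $m=|Q|$.

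There is a number $\nu$ such that every graph of treewidth less than $k$ has a $\nu$-colouring in which any $m$ or fewer colour classes induce a graph of tree-depth at most $m$ \cite{NO1}. There are only finitely many cores of tree-depth at most $m$ \cite{NO1,Ros}. Take such a colouring $\lambda$ of $U_i$. For each set $I$ of at most $m$ colours, let $f_I$ retract the substructure induced by $\lambda^{-1}(I)$ onto its core. Let $B_i$ be the image of $U_i$ under
\[ v\mapsto \big(\lambda(v),\,(f_I(v))_{I\ni\lambda(v)}\big). \]
A homomorphism $Q\to B_i$ would use a set $I$ of at most $m$ colours, and its $I$-coordinate would be a homomorphism $Q\to U_i$. Hence $Q\not\to B_i$.

The $B_i$ have bounded size, so one structure $B$ occurs, up to isomorphism, for infinitely many $i$. Then $A\arrk B$ by Proposition~\ref{twprop}, but $Q\not\to B$, a contradiction.
\end{proof}

Any two $k$-representations of $A$ are homomorphically equivalent. So if there is one, there is a unique smallest one, the \emph{core representation}.

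For $k\geq2$, let $Z_k$ be the digraph consisting of a directed triangle and $k-2$ further vertices, each joined in both directions to every other vertex. Define $F_m$ in the same way, with a directed path on $m$ vertices in place of the triangle. Then $F_m\to Z_k$ and $\tw(F_m)<k$.

\begin{lemma}
\label{nogolem}
There is no digraph $D$ with $\tw(D)<k$ such that $F_m\to D\to Z_k$ for all $m$.
\end{lemma}
\begin{proof}
Such a $D$ has no loops. Taking $m>|D|$, we find in $D$ a directed cycle and $k-2$ further vertices, joined in both directions to each other and to the cycle. If the cycle has length $2$, we have $k$ vertices pairwise joined in both directions, and these cannot be mapped to $Z_k$. Otherwise $D$ has a $K_{k+1}$ minor, so $\tw(D)\geq k$.
\end{proof}

This gives the conjecture of \cite{ADW}, with its exact range.

\begin{theorem}
\label{nogothm}
All $\sigma$-structures are $k$-representable if and only if $k=1$ or all symbols of $\sigma$ are unary.
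\end{theorem}
\begin{proof}
In these two cases, $A$ is represented by the disjoint union of the finitely many one-element structures which map to it. Otherwise choose a non-unary $R\in\sigma$, and read $R(x,y,\ldots,y)$ as an arc from $x$ to $y$. By Proposition~\ref{repprop}, the arcs of a core representation of $Z_k$ would contradict Lemma~\ref{nogolem}.
\end{proof}

In particular, outside these two cases no comonad on finite $\sigma$-structures has $\arrk$ as its co-Kleisli preorder.

\section{Positions and automorphisms}
\label{autsec}

Fix $k\geq2$ and a core $Q$ with $\tw(Q)<k$. Let $G$ be its automorphism group, and $G_X$ the pointwise stabilizer of $X\subseteq Q$. We call a set $X$ of at most $k$ elements \emph{tame} if every $p\in W(Q,Q)$ with domain $X$ extends to an automorphism. Subsets of tame sets are tame. Since $Q$ is a core, the bags of any tree decomposition of width less than $k$ are tame.

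\begin{lemma}
\label{corelem}
Let $X\subseteq Q$, and let $C$ be a component of $Q-X$.
\begin{enumerate}
\item If $g\in G_{N(C)}$, then $gC=C$, and the map which is $g$ on $C$ and the identity elsewhere is an automorphism.
\item \emph{(Gluing)} If $|X|<k$, $w\in C$, and $X$ and $N(C)+w$ are tame, then $X+w$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
Every tuple lies in $N[C]$ or avoids $C$. So the map in (1) is an endomorphism, hence a bijection, and this forces $gC=C$. For (2), let $p$ be winning with domain $X+w$. Composing with an automorphism, we may assume that $p$ is the identity on $X$. Extend its restriction to $N(C)+w$ to an automorphism, and apply (1).
\end{proof}

Tame sets control which elements a homomorphism to $A$ can identify.

\begin{lemma}
\label{fibrelem}
Let $h:Q\to A$ with $A\arrk Q$, and suppose that $h(w)=h(w')$. If $|X|<k$, and $X+w$ and $X+w'$ are tame, then $gw=w'$ for some $g\in G_X$.
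\end{lemma}
\begin{proof}
Take $p\in W(A,Q)$ with domain $h(X+w)$. The restrictions of $p\circ h$ to $X+w$ and $X+w'$ extend to automorphisms $g_1$ and $g_2$. Put $g=g_2^{-1}g_1$.
\end{proof}

We shall need two facts about automorphisms which fix all but one point of a separator.

\begin{lemma}
\label{safelem}
Let $C$ and $D$ be distinct components of $Q-X$, both adjacent to $x\in X$, with $|D|\geq|C|$. Let $g\in G_{X-x}$. Then $gC$ avoids $X$. If moreover $gC$ meets $C$, then $gx=x$.
\end{lemma}
\begin{proof}
The set $gC$ is a component of $Q-gX$, and $gX=X-x+gx$. Suppose that $x\in gC$. One of $C$ and $D$ avoids $gx$, so $gC$ contains $C+x$ or $D+x$. This is impossible, since $|gC|=|C|\leq|D|$. Thus $gC$ avoids $X$. If it meets $C$, it is contained in $C$, and so equals $C$. Then $x\in N(gC)\subseteq gX$, whence $gx=x$.
\end{proof}

\begin{lemma}
\label{twolem}
Let $x,y\in X$ be distinct, let $C$ be a component of $Q-X$, and let $w\in C$. If $g_x\in G_{X-x}$ and $g_y\in G_{X-y}$ both send $w$ to $u$, then $u\in C$.
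\end{lemma}
\begin{proof}
Each point of $X$ is fixed by $g_x$ or $g_y$, so $u\notin X$. Let $d$ be distance in $Q-(X-x-y)$. Both maps preserve $d$, so $d(w,x)=d(u,x)$ and $d(w,y)=d(u,y)$. By symmetry, assume that $r:=d(w,x)\leq d(w,y)$, and put $g=g_x$. If $r=\infty$ or $gx=x$, then $g$ fixes $N(C)$ pointwise, and Lemma~\ref{corelem} applies.

Otherwise $x\in N(C)$, and $gx,g^{-1}x\notin X$. A vertex outside $X$ at distance $r$ from $w$ lies in the same component of $Q-X$ as $w$, and likewise for $u$. Since $d(w,g^{-1}x)=d(u,x)=r$, we get $x\in gC$. The component $gC$ of $Q-gX$ is too small to contain the connected set $C+x$, so $gx\in C$. Finally $d(u,gx)=r$, so $u\in C$.
\end{proof}

\section{Branches and tame sets}
\label{branchsec}

Assume now that $Q$ is connected. With one spare pebble, Spoiler could hold any element while walking through a tree decomposition, and every pair would be tame. He has no spare pebble, and some pairs really are not tame. We show that he can do without it when he walks towards the smaller side of a separator.

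\subsection{Choosing a decomposition}

Let $H$ be an edge-minimal chordal supergraph of the Gaifman graph with no clique of size $k+1$. From here to the end of Section~\ref{algsec}, a \emph{bag} is a maximal clique of $H$. The bags form a tree decomposition, so they are tame. The following properties are familiar from the theory of potential maximal cliques \cite{BT}.

\begin{lemma}
\label{baglem}
Let $V$ be a bag.
\begin{enumerate}
\item If $C$ is a component of $Q-V$, then $N(C)\neq V$, and there is a bag $V'$ with $N(C)\subsetneq V'\subseteq N[C]$.
\item If $X\subsetneq V$, then $V\setminus X$ lies in a single component $K$ of $Q-X$, and $N(K)=X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Attach the graphs $H[N[C]]$ to $H[V]$ along the cliques $N(C)$, where $C$ ranges over the components of $Q-V$. The result is chordal and contains the Gaifman graph, so it is $H$. Thus every bag which meets $C$ lies in $N[C]$.

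In the tree decomposition, the bags meeting $C$ form a subtree, as do the bags containing any given vertex of $N(C)$. These subtrees intersect pairwise, so they have a common node $V'$. Since $V$ is a maximal clique, $N(C)\neq V$. This proves (1).

Any distinct $x,y\in V$ are adjacent in $Q$ or lie in a common $N(C)$. Otherwise the same construction, with the edge $xy$ removed from $H[V]$, would contradict the minimality of $H$. So $x$ and $y$ are joined by a path with no inner vertex in $V$, which gives (2).
\end{proof}

A \emph{branch} is a component of $Q-V$ for some bag $V$. A branch $C$ is \emph{light} if $Q-N(C)$ has a component $D\neq C$ with $N(D)=N(C)$ and $|D|\geq|C|$. We call $D$ a \emph{counterweight} of $C$.

\begin{lemma}
\label{desclem}
Let $C$ be a light branch, or the whole of $Q$. There is a bag $V$ with $N(C)\subsetneq V\subseteq N[C]$ such that every component of $C\setminus V$ is a light branch.
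\end{lemma}
\begin{proof}
Among the bags with $N(C)\subsetneq V\subseteq N[C]$, choose one for which the sizes of the components of $C\setminus V$, in non-increasing order, form the lexicographically least list. These components are branches. Let $C'$ be one of them, and let $D'$ be the component of $Q-N(C')$ containing $V\setminus N(C')$. By Lemma~\ref{baglem}, $N(D')=N(C')$. We show that $|D'|\geq|C'|$.

If $N(C)\not\subseteq N(C')$, then $D'$ contains a vertex of $N(C)$, and hence a counterweight of $C$. So $|D'|\geq|C|$.

If $N(C)\subseteq N(C')$, take a bag $V'$ with $N(C')\subsetneq V'\subseteq N[C']$. It was a candidate for $V$. Each component of $C\setminus V'$ is a proper subset of $C'$, or is $D'$, or is a component of $C\setminus V$ other than $C'$. So $|D'|<|C'|$ would contradict the choice of $V$.
\end{proof}

\subsection{Crossing a bag}

The next lemma is the main step.

\begin{lemma}
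\label{keylem}
Let $k\geq3$. Let $C$ be a light branch, $V$ a bag with $N(C)\subsetneq V\subseteq N[C]$, and $C'$ a component of $C\setminus V$. Let $w\in C'$ be such that $N(C')+w$ is tame. If $N(C)\not\subseteq N(C')$, then $(V-c)+w$ is tame for every $c\in N(C')\setminus N(C)$.
\end{lemma}
\begin{proof}
If $|V|<k$, then $V+w$ is tame by gluing, so assume that $|V|=k$. Choose $b\in N(C)\setminus N(C')$, and put
\[ S=V-c, \qquad T=V-b-c . \]
By gluing, $T+c+w$ is tame. Let $p\in W(Q,Q)$ have domain $S+w$. We may assume that $p$ is the identity on $S$. Put $u=p(w)$, and suppose that $p$ extends to no automorphism. As $T+w$ is tame, there is $g\in G_T$ with $gw=u$. By our supposition, every such automorphism moves $b$.

If $N(C)=\{b\}$, then $\emp\neq T\subseteq C$, so $gC$ meets $C$, and Lemma~\ref{safelem} gives $gb=b$. Hence there is some $t\in N(C)-b$, and $t\in T$. Let $K$ be the component of $Q-S$ containing $c$. Then $C'+c\subseteq K\subseteq C$, and $N(K)=S$ by Lemma~\ref{baglem}. A counterweight of $C$ is another component of $Q-S$, adjacent to both $b$ and $t$, and at least as large as $K$. So Lemma~\ref{safelem} applies to $S$ and $K$, both with $x=b$ and with $x=t$.

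\emph{Step 1: distances from $b$.} Let $\rho$ be distance from $b$ in $Q-T$, and let $\ell=\rho(c)$. The function $\rho$ is finite on $K$. In this graph $c$ separates $b$ from $C'$, so $\rho>\ell$ on $C'$.

Let $f\in G_T$ satisfy $fw=u$. Since $fb\neq b$, Lemma~\ref{safelem} shows that $fK$ avoids $S$ and $K$. The only neighbour of $fK$ in $Q-T$ is $fb$, so $\rho(fv)=\rho(fb)+\rho(v)>\rho(v)$ for $v\in K$. Thus, for every such $f$,
\begin{equation}
\label{fareq}
fC'\cap C'=\emp, \qquad \rho>\ell \text{ on } f(C'+c).
\end{equation}

\emph{Step 2: Spoiler moves the pebble on $t$ to $c$.} Let $c^*$ be a winning reply from the position $p$. The sets $V-t$ and $(T-t)+c+w$ are tame, so there are $\gamma\in G_{S-t}$ and $\delta\in G_{T-t}$ with
\[ \gamma c=\delta c=c^*, \qquad \delta w=u . \]
A shortest path from $b$ to $c$ in $Q-T$ lies in $K+b$. By Lemma~\ref{safelem}, $\gamma K$ avoids $S$, so $\gamma$ carries this path to a path from $b$ to $c^*$ in $Q-T$. Hence $c^*\notin T$ and $\rho(c^*)\leq\ell$. It follows that
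\begin{equation}
\label{stareq}
c^*\notin C', \qquad c^*\notin g(C'+c), \qquad \delta t\neq t .
\end{equation}
For the last assertion, if $\delta t=t$ then (\ref{fareq}) would apply to $f=\delta$, giving $\rho(c^*)>\ell$.

\emph{Step 3: distances from $u$.} We now work in $Q-(T-t)$, with distance $d$, which both $g$ and $\delta$ preserve. Put $\alpha=d(w,c)<\infty$ and $\beta=d(w,t)$. Then
\begin{align*}
d(u,gc)&=d(u,c^*)=\alpha, \\
d(u,t)&=d(u,\delta t)=\beta .
\end{align*}
In this graph the neighbours of $gC'$ are among $t$ and $gc$, and those of $\delta C'$ are among $\delta t$ and $c^*$.

By (\ref{stareq}), a shortest path from $u$ to $c^*$ leaves $gC'$. It cannot pass through $gc$, which differs from $c^*$ and is equally far from $u$. So it passes through $t\neq c^*$, and $\beta<\alpha$. Therefore $t$ is the unique vertex outside $gC'$ nearest to $u$, and it is adjacent to $gC'$. Applying $g^{-1}$, we get $t\in N(C')$. Applying $\delta g^{-1}$, we see that $\delta t$ is the unique vertex outside $\delta C'$ nearest to $u$. Since $t$ and $\delta t$ are distinct and equally far from $u$,
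\[ \delta t\in gC' \qquad\text{and}\qquad t\in\delta C' . \]
The connected set $C'+t$ meets $\delta C'$ and is too large to be contained in it. So $C'$ contains a neighbour of $\delta C'$, which by (\ref{stareq}) must be $\delta t$. Then $\delta t\in gC'\cap C'$, contradicting (\ref{fareq}).
\end{proof}

\begin{proposition}
\label{tameprop}
Let $k\geq3$. If $C$ is a light branch and $w\in C$, then $N(C)+w$ is tame.
\end{proposition}
\begin{proof}
We use induction on $|C|$. Take $V$ from Lemma~\ref{desclem}. If $w\in V$, we are done. Otherwise $w$ lies in a component $C'$ of $C\setminus V$, and $N(C')+w$ is tame by induction. This suffices if $N(C)\subseteq N(C')$. If not, apply Lemma~\ref{keylem} to any $c\in N(C')\cap C$. Such a $c$ exists since $C$ is connected, and $N(C)\subseteq V-c$.
\end{proof}

\section{The size of a representation}
\label{sizesec}

We can now describe all the ways in which a core representation folds into the structure it represents.

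\begin{theorem}
\label{foldthm}
Let $k\geq2$, and let $Q$ be a connected core with $\tw(Q)<k$. There is a bag $V_0$ with the following property. Let $h:Q\to A$ with $A\arrk Q$, and let $h(w)=h(w')$ with $w\neq w'$. Then $|V_0|=k$, and $w$ and $w'$ lie in distinct components $C_1$ and $C_2$ of $Q-V_0$ with
\[ N(C_1)\cup N(C_2)=V_0 . \]
\end{theorem}
\begin{proof}
The elements $w$ and $w'$ never share a bag, by Lemma~\ref{fibrelem} with $X=\{w\}$.

Suppose that $k=2$, so that the Gaifman graph is a tree. Let $V_0$ be its central edge if it has one, and any bag otherwise. By Lemma~\ref{corelem}, an automorphism which fixes a vertex fixes its neighbours, and so is the identity. Lemma~\ref{fibrelem} with $X=\emp$ gives an automorphism sending $w$ to $w'$. It fixes no vertex, so it reverses the central edge. The conclusion follows.

Now let $k\geq3$, and take $V_0$ from Lemma~\ref{desclem} with $C=Q$. Apply that lemma repeatedly, for as long as $w$ and $w'$ stay in one component. We reach a set $C$ containing both, with its bag $V$, such that no component of $C\setminus V$ contains both. Either $C=Q$ and $V=V_0$, or $C$ is a light branch.

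We may assume that $w$ lies in a component $C_1$ of $C\setminus V$. Put $N_1=N(C_1)$. By Proposition~\ref{tameprop} and gluing, $X+w$ is tame whenever $N_1\subseteq X\subseteq V$ and $|X|<k$. Every element of $G_X$ then preserves $C_1$, so Lemma~\ref{fibrelem} shows:
\begin{equation}
\label{nottame}
\text{for such $X$, the set $X+w'$ is not tame.}
\end{equation}
Taking $X=N_1$ gives $w'\notin V$. So $w'$ lies in another component $C_2$, with neighbourhood $N_2$, and the same statements hold with the indices exchanged. If $|N_1\cup N_2|<k$, then $X=N_1\cup N_2$ contradicts (\ref{nottame}). Hence $N_1\cup N_2=V$ and $|V|=k$. The sets $V\setminus N_1$ and $V\setminus N_2$ are disjoint, and non-empty by Lemma~\ref{baglem}.

It remains to rule out that $C$ is a light branch. Suppose that it is, and put $N=N(C)$, which is non-empty.

\emph{Case 1: $N\not\subseteq N_1\cap N_2$.} Say $N\not\subseteq N_1$. If some $c\in V\setminus N_2$ were outside $N$, Lemma~\ref{keylem} would make $(V-c)+w$ tame, contrary to (\ref{nottame}) with the indices exchanged. So $V\setminus N_2\subseteq N$. In particular $N\not\subseteq N_2$, and by symmetry $V\setminus N_1\subseteq N$.

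Choose $x_i\in V\setminus N_i$ for $i=1,2$, and $c\in V\setminus N$. Then $c\in N_1\cap N_2$. By Lemma~\ref{keylem}, both $(V-c)+w$ and $(V-c)+w'$ are tame. Both $(V-x_1-x_2)+w$ and $(V-x_1-x_2)+w'$ are tame as well. By Lemma~\ref{fibrelem}, each of $G_{V-c}$ and $G_{V-x_1-x_2}$ contains an element sending $w$ to $w'$. Lemma~\ref{twolem}, applied to $X=V-x_1$ and its points $c$ and $x_2$, gives $w'\in C_1$, a contradiction.

\emph{Case 2: $N\subseteq N_1\cap N_2$.} Choose $b\in V\setminus N_1$, $c\in V\setminus N_2$ and $t\in N$. These are distinct, and $b,c\in C$. Take $p\in W(A,Q)$ with domain $h((V-c)+w')$. Since $(V-c)+w'$ is tame, we may assume that $p\circ h$ is the identity on it. As $h(w)=h(w')$, the position which fixes $V-c$ and sends $w$ to $w'$ is in $W(Q,Q)$.

From this position let Spoiler move the pebble on $t$ to $c$. Since $V-t$ and $(V-b-t)+w$ are tame, a winning reply yields $\gamma\in G_{V-c-t}$ and $\delta\in G_{V-b-c-t}$ with $\gamma c=\delta c$ and $\delta w=w'$. Both fix $N-t$ pointwise. Moreover $b\in\gamma C\cap C$ and $w'\in\delta C\cap C$. By Lemma~\ref{safelem}, both fix $t$.

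Now $\gamma^{-1}\delta$ fixes $V-b\supseteq N_1$ pointwise, so $\gamma^{-1}w'=\gamma^{-1}\delta w\in C_1$. But $\gamma$ fixes $V-c\supseteq N_2$ pointwise, so $\gamma^{-1}w'\in C_2$. This is again a contradiction.
\end{proof}

Disconnected structures add nothing new.

\begin{lemma}
\label{complem}
Let $Q$ be the core representation of $A$, with components $Q_i$, and let $h:Q\to A$. The images $h(Q_i)$ are pairwise disjoint, and $Q_i$ is the core representation of $h(Q_i)$.
\end{lemma}
\begin{proof}
Each $Q_i$ is a core, and by Lemma~\ref{corelem} it is preserved by every automorphism of $Q$. Singletons are tame, so every position in $W(A,Q)$ sends elements of $h(Q_i)$ into $Q_i$. This gives disjointness, and also $h(Q_i)\arrk Q_i$. Now apply Proposition~\ref{repprop}.
\end{proof}

\subsection{The optimal bound}

For a $k$-element set $P\subseteq A$, we define the \emph{unfolding} $A^P$, with universe $P\cup(P\times(A\setminus P))$. It is the union of the substructure induced by $A$ on $P$ and, for each $z\in P$, a copy of the substructure induced on $A-z$. In this copy the elements of $P-z$ keep their names, and $a\notin P$ is renamed $(z,a)$. We call $\{z\}\times(A\setminus P)$ the \emph{sheet} of $z$. Its neighbours lie in $P-z$. Projection gives a homomorphism $A^P\to A$. For $k=2$, a doubling of this kind underlies the algorithm for binary signatures in \cite{BRZ}.

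\begin{proof}[Proof of Theorem~\ref{mainthm}(1)]
Let $Q$ be the core representation, and let $h:Q\to A$. If $h$ is injective, then $|Q|\leq n\leq k(n-k+1)$. Otherwise apply Theorem~\ref{foldthm} to each component, using Lemma~\ref{complem}. The elements of a non-singleton fibre lie in distinct branches $C$ at one bag $V_0$, and the sets $V_0\setminus N(C)$ are non-empty and pairwise disjoint. So each fibre has at most $k$ elements. The $k$ elements of $V_0$ form singleton fibres. Hence $|Q|\leq k+k(n-k)$.

For $n=k$, the complete graph attains the bound. For $m=n-k\geq1$, we use one binary and one unary relation. Let $A$ consist of a set $P$ of $k$ vertices, pairwise joined in both directions, and a directed path $v_1\to\cdots\to v_m$, with an arc from each element of $P$ to $v_1$. The unary relation holds of $v_m$ only. Then $A^P$ has $k(n-k+1)$ elements and treewidth less than $k$.

Duplicator wins from $A$ to $A^P$ as follows. She maps the pebbled elements of $P$ injectively into $P$. While some $v_i$ is pebbled, she also keeps a fixed $z\in P$ outside their image, and answers each $v_j$ with $(z,v_j)$. This is possible because at most $k-1$ pebbles then lie on $P$. So $A^P$ represents $A$.

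Finally, $A^P$ is a core. An endomorphism $f$ permutes $P$, since $P$ is a loopless clique containing all vertices on $2$-cycles. It sends $(z,v_m)$ to some $(z',v_m)$. Following arcs backwards, it sends each $(z,v_i)$ to $(z',v_i)$, and $P-z$ to $P-z'$. So $z'=f(z)$, and $f$ is a bijection.
\end{proof}

\subsection{Rounds and definability}

Theorem~\ref{foldthm} also gives a gap in the possible lengths of the game.

\begin{corollary}
Let $k\geq 2$, and let $A$ have $n$ elements. The following are equivalent:
\begin{enumerate}
\item $A$ is $k$-representable.
\item For every $B$, if Spoiler wins the existential $k$-pebble game from $A$ to $B$, then he wins within $n$ rounds.
\item The class $\{B\mid A\arrk B\}$ is first-order definable among finite structures.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and let $h:Q\to A$, where $Q$ is the core representation. Each component of $Q$ has a tree decomposition of width less than $k$, rooted at $V_0$, in which each path from the root stays within $V_0\cup C$ for a single branch $C$ at $V_0$. By Theorem~\ref{foldthm}, $h$ is injective on $V_0\cup C$, so this set has at most $n$ elements. Let Spoiler descend these paths, pebbling the $h$-image of each new element. If Duplicator can survive $n$ rounds, her replies define a homomorphism $Q\to B$, so $A\arrk B$. This gives (2).

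Survival for a fixed number of rounds is a first-order property of $B$. So (2), or indeed any uniform bound on the number of rounds, implies (3).

Assume (3). The class is closed under homomorphisms. By Rossman's theorem \cite{Ros}, there are finitely many structures $Q_1,\ldots,Q_r$ such that it consists of the $B$ to which some $Q_i$ maps. By Proposition~\ref{twprop} it is closed under products. Hence $Q_1\times\cdots\times Q_r$ belongs to the class and maps to all its members, so it represents $A$.
\end{proof}

\section{Deciding representability}
\label{algsec}

\subsection{The algorithm}

Given $p\in W(A,M)$, we \emph{prune $M$ at $p$} by deleting tuples, and elements outside the range of $p$, one at a time, for as long as $p$ remains winning. Deleting an element also deletes the tuples containing it. Winning positions stay winning when the target grows. So the result is a minimal substructure of $M$ in which $p$ is winning.

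The algorithm is as follows.
\begin{enumerate}
\item Prune $A$ at $\emp\in W(A,A)$. Let the result be $A'$, with components $A_i$.
\item For each $A_i$, form a list of \emph{candidates}. The first is $A_i$ itself. For each $k$-element set $P\subseteq A_i$ with $\id_P\in W(A_i,A_i^P)$, add the result of pruning $A_i^P$ at $\id_P$.
\item If some $A_i$ has no candidate of treewidth less than $k$, reject. Otherwise choose such a candidate with the fewest elements for each $A_i$, and output their disjoint union.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{mainthm}(2)]
We solve $\|A\|^{O(k)}$ games on structures of size polynomial in $\|A\|$. The treewidth tests also take time $\|A\|^{O(k)}$ \cite{ACP}. This gives the running time.

Every candidate $M$ for $A_i$ satisfies $M\to A_i\arrk M$, and $A'\to A\arrk A'$. By Propositions~\ref{twprop} and~\ref{repprop}, any output represents $A$.

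Conversely, let $Q$ be the core representation of $A$, with components $Q_i$. It also represents $A'$, so take $h:Q\to A'$. Since $A\arrk Q\to h(Q)$, minimality gives $A'=h(Q)$. By Lemma~\ref{complem}, the components of $A'$ are the structures $A_i=h(Q_i)$, and $Q_i$ is the core representation of $A_i$. It suffices to show that $Q_i$ is isomorphic to a candidate. If $h$ is injective on $Q_i$, then $Q_i\cong A_i$.

Otherwise take $V_0\subseteq Q_i$ from Theorem~\ref{foldthm}, and put $P=h(V_0)$. Then $|P|=k$ and $h^{-1}(P)=V_0$. Since $V_0$ is tame, the inverse of $h|_{V_0}$ belongs to $W(A_i,Q_i)$. Call a homomorphism $e:Q_i\to A_i^P$ \emph{anchored} if it agrees with $h$ on $V_0$. Composing, we see that
\begin{equation}
\label{ancheq}
\id_P\in W(A_i,e(Q_i)) \quad\text{for every anchored $e$.}
\end{equation}

An anchored homomorphism exists. For each component $C$ of $Q_i-V_0$, choose $x_C\in V_0\setminus N(C)$, and send $w\in C$ to $(h(x_C),h(w))$. So $P$ contributes a candidate $M$.

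Every anchored $e$ is injective. Indeed, $A_i^P\to A_i\arrk Q_i$, so Theorem~\ref{foldthm} applies to $e$. In particular $e^{-1}(P)=V_0$. Suppose that $e$ identifies two elements, lying in the components $C_1$ and $C_2$. The connected sets $e(C_1)$ and $e(C_2)$ intersect and avoid $P$, so they lie in the sheet of a single $z$. Then $e$ maps $N(C_1)\cup N(C_2)=V_0$ into $P-z$, which is impossible.

Since $\id_P\in W(A_i,M)$ and $V_0$ is a bag, $h|_{V_0}$ extends to a homomorphism $e:Q_i\to M$. It is anchored, and hence injective. By (\ref{ancheq}) and the minimality of $M$, we have $M=e(Q_i)\cong Q_i$.
\end{proof}

\subsection{The lower bound}

Let $\mathbb{S}$ be the structure on $\{0,1\}$ with one ternary relation for each sign pattern of a $3$-clause, containing its satisfying assignments. A $3$-CNF formula $\varphi$ gives a structure $A_\varphi$ of this signature on its set of variables.

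Atserias and Dalmau \cite{AD} proved that, for $k\geq4$, $A_\varphi\arrk\mathbb{S}$ iff $\varphi$ has no resolution refutation of width at most $k-1$. Berkholz \cite[Theorems 1 and 3]{Ber} proved that deciding whether there is a refutation of width at most $j$ is EXPTIME-complete when $j$ is part of the input, and that for fixed $j\geq15$ it cannot be done in time $O(\|\varphi\|^{(j-3)/12})$ on multi-tape Turing machines.

\begin{proof}[Proof of Theorem~\ref{mainthm}(3)]
Membership in EXPTIME follows from (2), since a structure with at most $k$ elements represents itself.

For hardness, add binary symbols $E$ and $L$. Expand $\mathbb{S}$ to $\mathbb{S}^+$ by letting both hold of all pairs. Let $A^+$ consist of $A_\varphi$, a disjoint copy of $Z_k$ with arc relation $E$, and an $L$-arc from each element of $Z_k$ to each element of $A_\varphi$. Let $M$ be the disjoint union of $A^+$ and $\mathbb{S}^+$. It has $O(k\|\varphi\|+k^2)$ tuples. By the results just quoted, it suffices to show that $M$ is $k$-representable iff $A_\varphi\arrk\mathbb{S}$.

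If $A_\varphi\arrk\mathbb{S}$, then $M\arrk\mathbb{S}^+$, so $\mathbb{S}^+$ represents $M$.

Otherwise there is a connected $F$ with $\tw(F)<k$, $F\to A_\varphi$ and $F\not\to\mathbb{S}$. Join $F_m$ to $F$ by a single $L$-arc. The resulting structure $F_m^+$ is connected, has treewidth less than $k$, and maps to $A^+$ but not to $\mathbb{S}^+$. A core representation of $M$ would be a disjoint union of structures $Q'\to A^+$ and $Q''\to\mathbb{S}^+$. Every $F_m^+$ would map to it, and hence to $Q'$. The $E$-reduct of $A^+$ maps to $Z_k$, so the $E$-reduct of $Q'$ would contradict Lemma~\ref{nogolem}.
\end{proof}

\section{Hypertreewidth and overapproximations}
\label{ghwsec}

We now turn to the setting of \cite{BRZ}, where there is no analogue of our linear bound: already at width $1$, overapproximations may have exponential size \cite{BRZ}. The tameness of bags is nevertheless enough for decidability.

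We view a conjunctive query as a structure with a tuple of distinguished elements, its free variables, which homomorphisms must preserve. A set is \emph{$k$-covered} if it lies in the union of at most $k$ tuples of the relations. A query is in $\GHW(k)$ if its Gaifman graph, restricted to the undistinguished elements, has a tree decomposition with $k$-covered bags. A \emph{$\GHW(k)$-overapproximation} of $A$ is a query $Q\in\GHW(k)$ with $Q\to A$, such that every query in $\GHW(k)$ which maps to $A$ also maps to $Q$. As $\GHW(k)$ is closed under conjunction, this agrees with the definition by minimal containment in \cite{BRZ}.

In the \emph{$k$-cover game} of Chen and Dalmau \cite{CD}, Spoiler may pebble any $k$-covered set, and the distinguished elements are permanently matched. In one round he may move any number of pebbles. We use the following results.
\begin{itemize}
\item Duplicator wins from $A$ to $B$ iff every query in $\GHW(k)$ which maps to $A$ maps to $B$. For fixed $k$ this is decidable in polynomial time \cite{CD}.
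\item For each $s\geq1$ there is a query $A_{(s)}\in\GHW(k)$ such that $A_{(s)}\to B$ iff Duplicator survives $s$ rounds. If $A$ has $m$ tuples, it is built explicitly on a tree of height $s$ and branching at most $m^k$ \cite[Section 2.3]{BRZ}.
\end{itemize}

\begin{proposition}
\label{depthprop}
Let $s$ be the number of pairs $(Y,y)$ with $Y$ a $k$-covered subset of $A$ and $y\in Y$. If $A$ has a $\GHW(k)$-overapproximation, then $A_{(s)}$ is one.
\end{proposition}
\begin{proof}
Homomorphisms preserve $k$-covered sets, so $\GHW(k)$ is closed under retracts. We may therefore take an overapproximation $Q$ which is a core. Let $h:Q\to A$. We work in the graph on the undistinguished elements of $Q$, and fix a rooted tree decomposition with $k$-covered bags.

We build a forest of connected sets, whose roots are the components of the graph. Given a node $C$, let $X_C$ be the intersection of $N[C]$ with the highest bag which meets $C$. The children of $C$ are the components of $C\setminus X_C$. By induction, $N(C)\subseteq X_C$. Indeed, a neighbour of a child $C'$ lies in $X_C$ and in some bag meeting $C'$, and hence in the highest such bag. So the sets $X_C$ form a decomposition along this forest. Choose $x_C\in X_C\cap C$, and label $C$ with the pair
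\[ \big(h(N(C)+x_C),\; h(x_C)\big). \]

Suppose that $C$ and a proper descendant $C'$ have the same label $(Y,y)$. Duplicator wins from $A$ to $Q$, so she has a winning position $p$ with domain $Y$. Playing outwards through the decomposition extends the restrictions of $p\circ h$ to $N(C)+x_C$ and $N(C')+x_{C'}$ to endomorphisms $g_1$ and $g_2$. These are automorphisms, and $g_2^{-1}g_1$ sends $x_C$ to $x_{C'}$ and $N(C)$ onto $N(C')$. So it sends $C$ onto $C'$, although $|C'|<|C|$.

Thus every path from a root has at most $s$ nodes. Duplicator survives $s$ rounds from $A$ to $A_{(s)}$. Her replies to the sets $h(X_C)$, played down the forest, define a homomorphism $Q\to A_{(s)}$. Since $A_{(s)}\in\GHW(k)$ and $A_{(s)}\to A$, the claim follows.
\end{proof}

\begin{theorem}
\label{ghwthm}
For every fixed $k\geq1$, one can decide whether a conjunctive query has a $\GHW(k)$-overapproximation, and compute one if so, in doubly exponential time. For bounded arity, exponential time suffices.
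\end{theorem}
\begin{proof}
By Proposition~\ref{depthprop}, it suffices to build $A_{(s)}$ and test whether Duplicator wins the $k$-cover game from $A$ to $A_{(s)}$. If $A$ has $m$ tuples of arity at most $r$, then $s\leq kr\,2^{kr}m^k$, and $A_{(s)}$ has size $\|A\|^{O(ks)}$.
\end{proof}

\section{Conclusions}
\label{concsec}

The structure $\Tk A$ either has no finite replacement, or has one obtained from $A$ by deletions and at most one unfolding of each component. This extends the greedy treatment of binary signatures at width $1$ in \cite{BRZ} to all $k$ and all arities. It also contrasts with a result of Dalmau, Kolaitis and Vardi \cite{DKV}: for fixed $k\geq2$, deciding whether $A$ is homomorphically equivalent to a structure of treewidth less than $k$ is NP-complete. With equivalence under $\arrk$ in its place, the problem is in polynomial time.

The difficulty met in Section~\ref{branchsec}, of crossing a separator without a spare pebble, has a counterpart for counting logic in the work of Kiefer and Neuen \cite{KN}. They too reduce to separators of size two and compare distances. Their game is bijective, whereas Duplicator's moves here may identify elements, and we rely instead on the automorphisms of a core.

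One question we have not settled is the exact complexity of the problem in Theorem~\ref{ghwthm}. Although overapproximations can be exponentially large, could their existence be decided in polynomial time for fixed width and arity?

\end{document}
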